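\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Pp}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for 2D diffusive Oldroyd-B fluids]
{Note on a Short Proof of Global Regularity for 2D Diffusive Oldroyd-B Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Constantin--Kliegl theorem on global regularity for the 2D Oldroyd-B equations with stress diffusion, including its explicit bounds. One inequality gives both the positivity and the $L^2$ bound of the stress, and one linear estimate controls the derivatives of the velocity and the stress.
\end{abstract}

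\maketitle

\section{Introduction}

The Oldroyd-B equations describe a dilute solution of polymers in an incompressible Newtonian solvent, which here fills the plane $\Rr^2$. A polymer is idealized as a linear spring with end-to-end vector $m$. The distribution $\psi(x,m,t)$ of the springs is carried and stretched by the velocity $u(x,t)$, and it relaxes at rate $k$ to a Gaussian of width $\ell$:
\[
D_t\psi+(\na u)m\cdot\na_m\psi=k\dv_m\left(\ell^2\na_m\psi+m\psi\right).
\]
Here $D_t=\pa_t+u\cdot\na$ and $(\na u)_{ij}=\pa_ju^i$. The moments
\[
\rho=\int\psi\,dm,\qquad \sigma=\ell^{-2}\int (m\otimes m)\psi\,dm
\]
satisfy closed equations, and the symmetric matrix $\sigma$ acts on the solvent as an added stress. If this stress also diffuses in space, one arrives at
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&D_t\sigma-\kappa\Delta\sigma=(\na u)\sigma+\sigma(\na u)^T-2k(\sigma-\rho\Id),\\
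&D_t\rho=0,\\
&D_tu-\nu\Delta u+\na p=K\dv\sigma,\qquad \dv u=0,
\end{aligned}
\right.
\end{equation}
with positive constants $k,\kappa,\nu,K$. The physical initial data have $\rho_0\ge0$ and $\sigma_0\ge0$, the latter in the sense of matrices. Constantin and Kliegl proved that such data, of any size, generate a unique global strong solution obeying six explicit bounds (\cite[Theorem 1]{ck}). This note gives a simpler proof of their result, which is Theorem \ref{thm1} below.

We mention only a few related works. Without stress diffusion, local strong solutions were obtained in (\cite{gs}), global weak solutions of the corotational model in (\cite{lm}), and regularity criteria in (\cite{cm}). With stress diffusion, global weak solutions in two dimensions were constructed in (\cite{bb}), and regularity for creeping flow was proved in (\cite{crem}). After (\cite{ck}), large data results were obtained for diffusive Fokker--Planck models (\cite{la}), for flow in a strip (\cite{nong}), and for creeping flow in bounded domains (\cite{wzz}). A related model, whose free energy contains $|\sigma|^2$, was treated in (\cite{bbm}, \cite{bmr}). Positivity of the stress is usually a separate step. It is obtained from the determinant in (\cite{nong}, \cite{wzz}), and from an approximation with a cut-off in the smallest eigenvalue in (\cite{bbm}, \cite{bmr}). The paper (\cite{bmr}) also uses the eigenvalue calculation of (\cite{ck}).

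\section{Diffusive Oldroyd B: a priori bounds}

The proof in (\cite{ck}), which is the simplest we know of, has four parts. First, the stress equation is rewritten in three scalar unknowns, a differential inequality is derived for the smaller eigenvalue, and the maximum principle gives $\sigma\ge0$. Second, positivity makes the energy coercive, and the energy controls $\sigma$ in $L^2$. Third, derivatives are bounded by three different energy estimates. Fourth, a local solution is built by an iteration in three unknowns, bounded in one norm and convergent in another, and is then continued.

We take from (\cite{ck}) the second part, the estimates for $\rho$, and the plan of continuing a local solution. The first part is no longer needed: the $L^2$ inequality of the second part holds also for the negative part of $\sigma$, and forces it to vanish. The third part becomes a single linear inequality that does not involve the drift, and the fourth becomes an ordinary contraction. The devices behind these changes are classical. Testing with a negative part is Stampacchia's truncation method; for invariant convex sets see (\cite{wein}, \cite{ouh}), and for the projections involved see (\cite{mor}). Writing the commutator of $\pa_j$ and $u\cdot\na$ as a divergence is common in the study of incompressible flows.

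We write $H^s=W^{s,2}(\Rr^2)$ for integer $s$, and $\|\cdot\|$ for the norm of $L^2(\Rr^2)$. Tensors carry the Euclidean norm, $A:B=\Tr(AB^T)$, and $C$ denotes absolute constants. For a matrix field $\sigma\ge0$ we use the trace norm $\|\sigma\|_{L^1}=\int\Tr\sigma\,dx$. We set
\begin{gather*}
E^s=L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1}),\\
[f]_\mu=\sup_{0\le t\le T}\Big(\|f(t)\|^2+\mu\int_0^t\|\na f\|^2ds\Big).
\end{gather*}
As in (\cite{ck}), a \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} with $u\in E^2$, symmetric $\sigma\in E^1$, and $\rho\in L^\infty(0,T;L^1\cap H^1)$. The pressure is eliminated by the Leray projector $\Pp$. We use the following standard facts.

\smallskip\noindent\emph{Inequalities.} Multiplication is bounded from $H^1\times H^1$ to $L^2$, and from $H^r\times H^s$ to $H^s$ if $s\ge0$ and $r\ge\max(s,2)$. The Ladyzhenskaya and Agmon inequalities are
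\begin{equation}\label{lady}
\|f\|_{L^4}^4\le\tfrac12\|f\|^2\|\na f\|^2,\qquad
\|f\|_{L^\infty}^2\le\tfrac12\|f\|\,\|\Delta f\|.
\end{equation}
The constants come from $\phi\le\frac12\int|\pa_j\phi|\,dx_j$ and $\phi\le\frac14\int|\pa_1\pa_2\phi|\,dx$ with $\phi=|f|^2$.

\smallskip\noindent\emph{Heat equation.} Let $\mu>0$, $s\ge1$, $f_0\in H^s$ and $g\in L^2(0,T;H^{s-1})$. The problem $\pa_tf-\mu\Delta f=g$, $f(0)=f_0$ has exactly one solution in $L^\infty(0,T;L^2)$. It is given by Duhamel's formula, belongs to $C([0,T];H^s)$, and satisfies
\begin{equation}\label{heat}
\|f\|_{E^s}\le c\left(\|f_0\|_{H^s}+\|g\|_{L^2(0,T;H^{s-1})}\right),
\end{equation}
where $c$ depends only on $\mu$, $s$ and an upper bound for $T$.

\smallskip\noindent\emph{Transport equation.} A divergence-free $v\in E^2$ lies in $L^2(0,T;C^1_b)$, so it has a flow $X_t$ of area-preserving diffeomorphisms. For $\rho_0\in L^1\cap H^1$, the function $\rho_v=\rho_0\circ X_t^{-1}$ is the only solution in $L^\infty(0,T;H^1)$ of $\pa_t\rho+v\cdot\na\rho=0$, $\rho(0)=\rho_0$. It keeps the sign and the $L^p$ norms of $\rho_0$, and
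\begin{equation}\label{trans}
\|\rho_v(t)\|_{H^1}\le\|\rho_0\|_{H^1}\exp\int_0^t\|\na v\|_{L^\infty}ds .
\end{equation}

\smallskip
For the rest of this section $(u,\sigma,\rho)$ is a strong solution on $[0,T]$. By the facts above, $\rho=\rho_u$, the pair $(u,\sigma)$ is continuous in $H^2\times H^1$, and $\sigma\in H^1((0,T)\times\Rr^2)$.

Split a symmetric matrix according to the signs of its eigenvalues, $A=A^++A^-$, with $A^+\ge0\ge A^-$ and $A^+A^-=0$. For symmetric $A,B$ we have $A^-:B^+\le0$, so
\[
\begin{aligned}
d(A,B)&:=\tfrac12|B^-|^2-\tfrac12|A^-|^2-A^-:(B-A)\\
&\phantom{:}=\tfrac12|B^--A^-|^2-A^-:B^+\ \ge\ \tfrac12|B^--A^-|^2 .
\end{aligned}
\]
Adding $d(A,B)$ and $d(B,A)$ gives
\begin{equation}\label{mono}
(B-A):(B^--A^-)=d(A,B)+d(B,A)\ge|B^--A^-|^2 .
\end{equation}
Thus $A\mapsto A^-$ is $1$-Lipschitz and $0\le d(A,B)\le|B-A|^2$. In particular, $\frac12|A^-|^2$ is a $C^1$ function of $A$ with gradient $A^-$.

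Now let $f$ be \emph{either} $\sigma$ \emph{or} $\sigma^-$. In both cases, almost everywhere,
\[
f:D_t\sigma=\tfrac12D_t|f|^2,\qquad \na f:\na\sigma\ge|\na f|^2,\qquad \sigma f=f^2 .
\]
For $f=\sigma^-$ the first relation is the chain rule, and the second is \eqref{mono} applied to difference quotients. The third shows that
\[
f:\left((\na u)\sigma+\sigma(\na u)^T\right)=2\Tr\left((\na u)f^2\right)\le2|\na u||f|^2 .
\]
We test the stress equation with $2f$. By \eqref{lady}, the stretching terms contribute at most
\[
4\|\na u\|\,\|f\|_{L^4}^2\le\kappa\|\na f\|^2+\frac2\kappa\|\na u\|^2\|f\|^2 ,
\]
and therefore
\begin{equation}\label{key}
\frac{d}{dt}\|f\|^2+\kappa\|\na f\|^2\le\frac2\kappa\|\na u\|^2\|f\|^2+4k\int\left(\rho\Tr f-|f|^2\right)dx .
\end{equation}
If $\rho_0\ge0$ and $f=\sigma^-$, the last integral is nonpositive. If also $\sigma_0\ge0$, then $f(0)=0$, and $f\equiv0$ by Gronwall's lemma. This establishes

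\begin{prop}\label{p1}
A strong solution of \eqref{sys} with $\rho_0\ge0$ and $\sigma_0\ge0$ has $\sigma(t)\ge0$ for all $t\in[0,T]$.
\end{prop}

\noindent{\bf Remark.} It is noted in (\cite{ck}) that positivity can also be obtained by time splitting. The argument above needs no approximation scheme, and the points where the two eigenvalues coincide need no special care.

\medskip
Assume from now on that $\rho_0\ge0$, $\sigma_0\ge0$ and $\sigma_0\in L^1$. We have $(\pa_t-\kappa\Delta+2k)\sigma=g$, where
\[
g=-u\cdot\na\sigma+(\na u)\sigma+\sigma(\na u)^T+2k\rho\Id\in L^\infty(0,T;L^1)
\]
by the Cauchy--Schwarz inequality. The heat kernel has unit mass, so Duhamel's formula for $e^{2kt}\sigma$ shows that $\sigma\in L^\infty(0,T;L^1)$ and that $(\frac{d}{dt}+2k)\int\sigma\,dx=\int g\,dx$. Taking the trace here, and testing the momentum equation with $2u$, we find
\begin{align*}
\frac{d}{dt}\|\sigma\|_{L^1}+2k\|\sigma\|_{L^1}&=2\int\sigma:\na u\,dx+4k\|\rho_0\|_{L^1},\\
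\frac{d}{dt}\|u\|^2+2\nu\|\na u\|^2&=-2K\int\sigma:\na u\,dx .
\end{align*}
Proposition \ref{p1} was used to identify $\int\Tr\sigma\,dx$ with $\|\sigma\|_{L^1}$. We eliminate $\int\sigma:\na u\,dx$ and obtain, for $t\le T$,
\begin{multline}\label{r0}
\|u(t)\|^2+K\|\sigma(t)\|_{L^1}+2\nu\int_0^t\|\na u\|^2ds\\
\le\|u_0\|^2+K\|\sigma_0\|_{L^1}+4kKT\|\rho_0\|_{L^1}=R_0 .
\end{multline}
Now we use \eqref{key} again, with $f=\sigma$. Since $4(\rho\Tr\sigma-|\sigma|^2)\le|\rho\Id|^2=2\rho^2$, Gronwall's lemma and \eqref{r0} give
\begin{equation}\label{r1}
[\sigma]_\kappa\le e^{R_0/(\nu\kappa)}\left(\|\sigma_0\|^2+2kT\|\rho_0\|^2\right)=R_1 .
\end{equation}

We turn to derivatives. Let $L=D_t-\mu\Delta+\alpha$ with $\mu>0$ and $\alpha\ge0$. For a tensor field $f\in E^0$ and $G\in L^2(0,T;L^2)$,
\begin{equation}\label{lin}
Lf=\dv G\quad\Longrightarrow\quad\frac{d}{dt}\|f\|^2+\mu\|\na f\|^2\le\frac1\mu\|G\|^2 .
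\end{equation}
This follows by testing with $2f$, which is allowed because $u$ is bounded and hence $\pa_tf\in L^2(0,T;H^{-1})$. Differentiation always produces an equation of this form. Indeed, $\pa_ju$ is divergence-free, so
\begin{equation}\label{comm}
Lh=g\quad\Longrightarrow\quad L\,\pa_jh=\sum_i\pa_i\left(\delta_{ij}\,g-h\,\pa_ju^i\right).
\end{equation}
The vorticity $\omega=\na^\perp\cdot u$, where $\na^\perp=(-\pa_2,\pa_1)$, and the stress satisfy
\begin{align*}
(D_t-\nu\Delta)\omega&=K\na^\perp\cdot\dv\sigma,\\
(D_t-\kappa\Delta+2k)\sigma&=(\na u)\sigma+\sigma(\na u)^T+2k\rho\Id .
\end{align*}
The first equation is already in divergence form, and \eqref{comm} applies to both. So \eqref{lin} holds in the three cases
\[
\begin{array}{lll}
f=\omega, & \quad\mu=\nu, & \quad|G|\le CK|\na\sigma|,\\[2pt]
f=\na\sigma, & \quad\mu=\kappa, & \quad|G|\le C\left(|\na u||\sigma|+k\rho\right),\\[2pt]
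f=\na\omega, & \quad\mu=\nu, & \quad|G|\le C\left(|\na u|^2+K|\na^2\sigma|\right).
\end{array}
\]
In each case $G$ is controlled by the preceding bounds, and we need only integrate in time. The first case gives
\begin{equation}\label{r2}
[\omega]_\nu\le\|\omega_0\|^2+\frac{CK^2}{\nu\kappa}R_1=R_2 .
\end{equation}
By Plancherel's theorem $\|\na^{j+1}u\|=\|\na^j\omega\|$. Hence \eqref{lady} yields $\int_0^T\|\na u\|_{L^4}^4dt\le R_2^2/\nu$ and $\int_0^T\|\sigma\|_{L^4}^4dt\le R_1^2/\kappa$, and the second case gives
\begin{equation}\label{r3}
[\na\sigma]_\kappa\le\|\na\sigma_0\|^2+\frac{CR_1R_2}{\kappa\sqrt{\kappa\nu}}+\frac{Ck^2T}{\kappa}\|\rho_0\|^2=R_3 .
\end{equation}
The third case gives, with $S=\|\na\omega_0\|^2+\frac{CK^2}{\nu\kappa}R_3$,
\begin{equation}\label{r4}
[\na\omega]_\nu\le\min\left\{S+C\nu^{-2}R_2^2,\ \ Se^{C\nu^{-3/2}\sqrt{TR_0R_2}}\right\}=R_4 .
\end{equation}
The first entry comes from direct integration, and it suffices for global regularity. The second is the form stated in (\cite{ck}). It comes from the same inequality by Gronwall's lemma, because $\|\na u\|_{L^4}^4\le\|\omega\|^2\|\na\omega\|^2$ and
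\[
\int_0^T\|\omega\|^2dt\le\min\{R_0/\nu,\,TR_2\}\le\sqrt{TR_0R_2/\nu}.
\]
Finally, $\|\na u\|_{L^\infty}\le\|\omega\|^{1/2}\|\Delta\omega\|^{1/2}$ by \eqref{lady}, and $\|\Delta\omega\|=\|\na^2\omega\|$. H\"older's inequality in time and \eqref{trans} give
\begin{equation}\label{r5}
\sup_{0\le t\le T}\|\rho(t)\|_{H^1}\le e^{\nu^{-1/4}T^{3/4}(R_2R_4)^{1/4}}\|\rho_0\|_{H^1}=R_5 .
\end{equation}
We have shown:

\begin{prop}\label{p2}
A strong solution of \eqref{sys} on $[0,T]$ with $\rho_0\ge0$, $\sigma_0\ge0$ and $\sigma_0\in L^1$ satisfies \eqref{r0}, \eqref{r1}, \eqref{r2}, \eqref{r3}, \eqref{r4} and \eqref{r5}.
\end{prop}

These are the six bounds of (\cite{ck}): each $R_j$ is at most the quantity of the same name there, for a suitable value of the unspecified absolute constant. The supremum in time is always applied to the sum of the norm at time $t$ and the dissipation up to time $t$. (The bounds by $R_0$ and $R_2$ in (\cite{ck}) must be read in this way, as the case $\sigma=\rho=0$ shows. Separating the two terms costs at most a factor $2$.) Two of the bounds are improved. The exponential prefactor in $R_3$ is gone, and $R_4$ grows at most exponentially in $T$, rather than doubly exponentially.

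\section{Diffusive Oldroyd B: Local and Global Regular Solutions}

\begin{prop}\label{p3}
Suppose that $u_0\in H^2$ is divergence-free, $\sigma_0\in H^1$ is symmetric, $\rho_0\in L^1\cap H^1$, and
\[
1+\|u_0\|_{H^2}+\|\sigma_0\|_{H^1}+\|\rho_0\|_{H^1}\le M .
\]
Then \eqref{sys} has a strong solution with these data on $[0,T_0]$, where $T_0>0$ depends only on $M$ and the coefficients. Two strong solutions with the same data agree as long as both exist.
\end{prop}

To prove this we treat $\rho$ as a function of the velocity. Let $T\le1$, and let $Z$ be the Banach space of pairs $V=(v,\tau)\in E^2\times E^1$ with $v$ divergence-free and $\tau$ symmetric. Put
\begin{align*}
N_1(V)&=-\Pp(v\cdot\na v),\\
N_2(V)&=-v\cdot\na\tau+(\na v)\tau+\tau(\na v)^T-2k(\tau-\rho_v\Id).
\end{align*}
On the ball $\|V\|_Z\le R$, the map $(N_1,N_2)$ is bounded and Lipschitz with values in $L^\infty(0,T;H^1\times L^2)$, with a constant $\Lambda=\Lambda(R,M,k)$ independent of $T$. For the quadratic terms this follows from the multiplication rules. For the density, $\|\rho_v(t)\|=\|\rho_0\|$ and
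\[
(\pa_t+w\cdot\na)(\rho_v-\rho_w)=(w-v)\cdot\na\rho_v .
\]
Testing with $\rho_v-\rho_w$ and using \eqref{trans}, we get
\[
\|\rho_v(t)-\rho_w(t)\|\le\int_0^t\|v-w\|_{L^\infty}\|\na\rho_v\|\,ds\le CMe^{CR}\|v-w\|_{E^2}.
\]

Define $F(V)=(u,\sigma)\in Z$ by solving, in this order, the heat equations
\begin{align*}
(\pa_t-\kappa\Delta)\sigma&=N_2(V), & \sigma(0)&=\sigma_0,\\
(\pa_t-\nu\Delta)u&=N_1(V)+K\Pp\dv\sigma, & u(0)&=u_0 .
\end{align*}
Strong solutions correspond exactly to fixed points of $F$. The second equation contains the new stress $\sigma$ rather than $\tau$, so the coupling term does not have to be small. Two applications of \eqref{heat} give, for $V,W$ in the ball,
\[
\|F(V)\|_Z\le c_0\big(M+\Lambda\sqrt T\big),\qquad
\|F(V)-F(W)\|_Z\le c_0\Lambda\sqrt T\,\|V-W\|_Z ,
\]
with $c_0=c_0(\kappa,\nu,K)\ge1$. If $R\ge2c_0M$ and $c_0\Lambda\sqrt T\le\frac12$, then $F$ is a contraction of the ball into itself. The choice $R=2c_0M$ proves existence.

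Given two strong solutions with the same data, we choose $R$ so large that the ball contains both. They then agree for a short time. The same argument applies from any time up to which they agree, and uniqueness follows by continuity in time. \qed

\begin{thm}[Constantin--Kliegl]\label{thm1}
Suppose that $u_0\in W^{2,2}(\Rr^2)$ is divergence-free, and that the function $\rho_0$ and the symmetric matrix $\sigma_0$ are nonnegative and belong to $L^1(\Rr^2)\cap W^{1,2}(\Rr^2)$. Then for every $T>0$ the system \eqref{sys} has a unique strong solution on $[0,T]$ with these data. It satisfies $\rho\ge0$, $\sigma\ge0$ and the bounds \eqref{r0}, \eqref{r1}, \eqref{r2}, \eqref{r3}, \eqref{r4} and \eqref{r5}.
\end{thm}

Indeed, the $R_j$ are nondecreasing in $T$. By Proposition \ref{p2} there is therefore a number $M$, depending only on $T$, the data and the coefficients, such that every strong solution on an interval $[0,t]\subset[0,T]$ obeys
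\[
1+\|u(t)\|_{H^2}+\|\sigma(t)\|_{H^1}+\|\rho(t)\|_{H^1}\le M .
\]
Proposition \ref{p3} thus starts the solution and continues it by steps of a fixed length $T_0$, and finitely many steps reach $T$. The remaining assertions are contained in Propositions \ref{p1}, \ref{p2} and \ref{p3}. \qed

\medskip
The higher regularity stated in (\cite[Theorem 2]{ck}) needs no further energy estimate.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose also that $u_0\in H^{n+1}$ and $\sigma_0,\rho_0\in H^n$ for an integer $n\ge1$. Then $u\in E^{n+1}$, $\sigma\in E^n\cap L^\infty(0,T;L^1)$ and $\rho\in L^\infty(0,T;L^1\cap H^n)$.
\end{thm}

The case $n=1$ is Theorem \ref{thm1}. Suppose that the conclusion holds for $n$ and that the data have one more derivative. The multiplication rules give $N_2(u,\sigma)\in L^2(0,T;H^n)$ and $N_1(u,\sigma)\in L^2(0,T;H^{n+1})$. By \eqref{heat} we get first $\sigma\in E^{n+1}$ and then $u\in E^{n+2}$. Thus $u\in L^2(0,T;C_b^{n+1})$, the spatial derivatives of $X_t^{-1}$ of orders $1,\dots,n+1$ are bounded, and $\rho=\rho_0\circ X_t^{-1}$ belongs to $L^\infty(0,T;H^{n+1})$. \qed

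\section{Conclusion}

Besides the energy balance and the linear theory of the heat and transport equations, global regularity for \eqref{sys} rests on two inequalities. Inequality \eqref{key} gives the sign of the stress when applied to $\sigma^-$, and its size when applied to $\sigma$. Inequality \eqref{lin} then bounds the derivatives by integration in time. No equation for the components or eigenvalues of the stress and no pointwise maximum principle is needed, and the norm of $(u,\sigma)$ in $W^{2,2}\times W^{1,2}$ grows at most exponentially.

\end{document}
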